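\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\iQ}{\int_{Q_T}}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{Propo}[Theo]{Proposition}
\newtheorem{definition}[Theo]{Definition}
\newtheorem{remark}[Theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large{Convex--concave cross diffusion with superquadratic competition\\ and initial data of finite entropy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We construct global weak solutions for two competing species whose cross diffusion rates are powers, one convex and one concave. No upper bound is imposed on the competition exponents of the second equation. Those of the first equation may be arbitrarily large, provided that the competition in the second one is strong enough. The initial data only need to have finite entropy. The proof uses a truncated duality estimate for the entropy density, a new entropy in which the variables are not separated, and a maximum principle which bounds one species by a power of the other.
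\end{abstract}

\section{Introduction}

\subsection{The system}

Let $\Omega$ be a bounded open subset of $\R^d$, $d\ge1$, of class $\mathscr{C}^2$. We look for nonnegative functions $u,v$ such that
\begin{align}
\pa_t u-\Delta\big[(d_1+v^{b})\,u\big]&=u\,(\rho_1-u^{s_{11}}-v^{s_{12}})&&\text{on }\R_+\times\Omega,\label{eq:u}\\
\pa_t v-\Delta\big[(d_2+u^{a})\,v\big]&=v\,(\rho_2-v^{s_{22}}-u^{s_{21}})&&\text{on }\R_+\times\Omega,\label{eq:v}\\
\pa_nu=\pa_nv&=0&&\text{on }\R_+\times\pa\Omega,\label{eq:bc}
\end{align}
with initial data $U^{in}=(u^{in},v^{in})$. The constants $d_i,\rho_i,s_{ij}$ are positive, and throughout the paper
\[
b>1,\qquad 0<a<1/b .
\]
With $U=(u,v)$ the system reads $\pa_tU-\Delta A(U)=R(U)$. We denote the competition rates by $c_1=u^{s_{11}}+v^{s_{12}}$ and $c_2=v^{s_{22}}+u^{s_{21}}$.

\medskip
Models of this kind go back to Shigesada, Kawasaki and Teramoto \cite{SKT}, whose rates are affine. For affine rates, global weak solutions were built by Chen and J\"ungel \cite{CJ06}, renormalized solutions allowing fast growing reactions were obtained in \cite{CJ19}, and global classical solutions are the subject of the recent preprint \cite{SKT26}. Concave rates were treated in \cite{DLM} by combining an entropy with the duality method of Pierre and Schmitt \cite{PS}.

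The convex--concave system \eqref{eq:u}--\eqref{eq:bc} is the subject of the main theorem of Desvillettes, Lepoutre, Moussa and Trescases \cite{DLMT}, where $(a,b)$ is written $(\gamma_1,\gamma_2)$. They obtain global very weak solutions when
\begin{equation}\label{eq:old}
s_{11}<1,\qquad s_{12}<b+\frac{s_{22}}2,\qquad s_{21}<2,\qquad U^{in}\in(L^1\cap H^{-1})\times(L^b\cap H^{-1}).
\end{equation}
Lepoutre and Moussa \cite{LM} extended the method to several species and to the limiting case $ab=1$. For the present system their growth condition on $R$ still forces $s_{11}<1$ and $s_{21}<2$, as well as $s_{12}<b+1$, and their data belong to $H^{-1}$. Lepoutre \cite{L} reached quadratic and slightly superquadratic reactions when the diffusion rates are bounded, and singled out quadratic reactions with unbounded rates as an open problem.

\medskip
We remove the condition on $s_{21}$ and the $H^{-1}$ condition from \eqref{eq:old}, and we relax the two other conditions. There are three new ingredients.

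First, the flux of the entropy of \cite{DLMT} is an exact gradient. The entropy density therefore satisfies a scalar inequality to which duality applies, and this controls $uv^{2b}$. Duality was applied to an entropy density for diagonal diffusion in \cite{DFPV}, and $L^1$ data were treated for diagonal diffusion in \cite{PR}. We prove a truncated duality estimate adapted to $L^1$ data and unbounded coefficients. It works with the elliptic potential of the density, in the spirit of \cite{FJ}.

Second, we add to the entropy a term which couples $u$ and $v$. It yields a logarithmic gain of integrability for $v\,c_2$, whatever $s_{21}$ and $s_{22}$ are.

Third, the inequalities $a<1<b$ produce convex invariant regions in the sense of Chueh, Conley and Smoller \cite{CCS} (see K\"ufner \cite{Ku} for affine rates). They lead to a pointwise bound of $v^b$ by $1+u^a$.

\subsection{Notations}

We set $Q_T=(0,T)\times\Omega$ and $H^{-1}=(H^1(\Omega))'$. The subscript $\nu$ indicates the homogeneous Neumann condition, and $\mathscr{W}=\bigcap_{p<\infty}W^{2,p}_\nu(\Omega)$. We write $f\lesssim g$ if $f\le Cg$, and $f\approx g$ if $f\lesssim g\lesssim f$. Constants never depend on the time step $\tau$ used below. Equi-integrable families are understood to be bounded in $L^1$. We abbreviate
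\[
X=u^a,\qquad Y=v^b,\qquad m=\frac v{1+v},\qquad \xi=\frac{\nabla u}u,\qquad \zeta=\frac{\nabla v}v,\qquad \kappa=\frac{1+b}{1+a}.
\]

\subsection{Main result}

Our notion of solution is that of \cite{DLMT}.

\begin{definition}\label{def:sol}
A pair $U$ of nonnegative functions is a \emph{(very) weak solution} with initial data $U^{in}$ if $U$, $A(U)$ and $R(U)$ belong to $L^1(Q_T)^2$ for all $T>0$, and if for all $\Psi\in\mathscr{C}^1_c(\R_+;\mathscr{C}^2_\nu(\overline\Omega))^2$,
\[
\int_\Omega U^{in}\cdot\Psi(0)+\int_0^\infty\!\!\int_\Omega\Big(U\cdot\pa_t\Psi+A(U)\cdot\Delta\Psi+R(U)\cdot\Psi\Big)=0 .
\]
\end{definition}

\begin{Theo}\label{th:main}
Set $\sigma=\max(2,s_{21})$ and assume that
\begin{equation}\label{eq:s12}
s_{12}<\max\Big\{\,b+\Big(1-\frac1\sigma\Big)s_{22},\ \min(2b,\;b+s_{22})\Big\}.
\end{equation}
Let $u^{in}\in L^1(\Omega)$ and $v^{in}\in L^b(\Omega)$ be nonnegative. Assume that one of the following conditions holds:
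\begin{itemize}
\item[\textnormal{(i)}] $s_{11}<1$;
\item[\textnormal{(ii)}] $s_{11}<\dfrac{(s_{21}-1)\,s_{22}}{b\,s_{21}+s_{22}}$;
\item[\textnormal{(iii)}] $s_{11}<\dfrac{s_{21}-1}{1+a}$, \ $s_{12}<b+\Big(1-\dfrac a{s_{21}}\Big)s_{22}$, \ and $v^{in}\in L^\infty(\Omega)$.
\end{itemize}
Then \eqref{eq:u}--\eqref{eq:bc} has a global (very) weak solution. It satisfies $\|u(t)\|_1\le e^{\rho_1t}\|u^{in}\|_1$ and $\|v(t)\|_1\le e^{\rho_2t}\|v^{in}\|_1$ for a.e.\ $t$. For all $T>0$ we have $\nabla A_2(U)\in L^1(Q_T)$ and
\begin{multline}\label{eq:ent}
\operatorname*{ess\,sup}_{0<t<T}\int_\Omega v^b+\iQ\big(v^b+v\log(2+u+v)\big)\,c_2\\
+\iQ\Big(|\nabla u^{a/2}|^2+|\nabla v^{b/2}|^2+\big|\nabla(u^{a/2}v^{b/2})\big|^2+|\nabla\log(1+v)|^2\Big)\le C_T\big(1+\|u^{in}\|_1+\|v^{in}\|_b^b\big),
\end{multline}
where $C_T$ does not depend on $U^{in}$. Moreover:
\begin{itemize}
\item[\textnormal{(a)}] If $u^{in},v^{in}\in H^{-1}$, then $(u+v)(A_1(U)+A_2(U))$ and $\nabla A_1(U)$ belong to $L^1(Q_T)$ for all $T$.
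\item[\textnormal{(b)}] If $v^{in}\in L^\infty(\Omega)$ and
\begin{equation}\label{eq:P}
s_{21}>s_{11},\qquad \frac a{s_{21}}+\frac{(s_{12}-b)_+}{s_{22}}<1,
\end{equation}
which is the case under \textnormal{(iii)}, then $v^b\le K+\kappa\,u^a$ a.e.\ on $\R_+\times\Omega$. The constant $K$ only depends on $\|v^{in}\|_\infty$ and on the coefficients.
\end{itemize}
\end{Theo}

\begin{remark}\label{rem:range}\upshape
Case (i) contains \eqref{eq:old} and puts no restriction on $s_{21}$. If $s_{22}\le b$, condition \eqref{eq:s12} is just $s_{12}<b+s_{22}$. By (a), both fluxes are integrable for the data of \cite{DLMT}, so that the solution is weak and not only very weak. This was obtained in \cite{DLMT} for $b\le2$.

Cases (ii) and (iii) go beyond subquadratic reactions. By (ii), \emph{any} pair $(s_{11},s_{12})$ is admissible once $s_{21}$ and $s_{22}$ are large. By (iii), if $v^{in}$ is bounded, \emph{any} triple $(s_{11},s_{12},s_{22})$ with $s_{12}<b+s_{22}$ is admissible once $s_{21}$ is large. For instance, one may take $s_{11}=s_{12}=s_{22}=1$ and $s_{21}>2+a$, in every dimension.

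For data in $H^{-1}$, one may also replace \eqref{eq:s12} by $s_{12}<2$; see Remark \ref{rem:two}.
\end{remark}

\begin{remark}\upshape
One would like to have existence for all $s_{ij}>0$, and we do not prove this. In particular, the Lotka--Volterra case $s_{ij}=1$ is not covered, so that the problem raised in \cite{L} is only partly solved here. Under \eqref{eq:s12}, the only remaining obstacle is a possible concentration of $u^{1+s_{11}}$. Indeed, conditions (i)--(iii) are used for nothing else.
\end{remark}

\subsection{Structure of the paper}

Section \ref{sec:scheme} recalls the approximation scheme and contains two scalar estimates for time-discrete equations. Section \ref{sec:structure} studies the entropies and the invariant regions of the system. These two sections are independent. They are combined in Section \ref{sec:proof} to prove Theorem \ref{th:main}. The classical linear results that we use are stated in the Appendix.

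\section{Semi-discrete scheme}\label{sec:scheme}

Let $\tau=1/n$, where $n$ is a large integer, and let $T$ be an integer. Given a sequence $(f^k)_{k\ge0}$ of functions on $\Omega$, we set $\pa_\tau f^k=(f^k-f^{k-1})/\tau$. We identify the sequence with the function equal to $f^k$ for $t\in((k-1)\tau,k\tau]$. Thus $\iQ f=\sum_{k=1}^{nT}\tau\int_\Omega f^k$.

\subsection{Existence theory for the scheme}

We set $U^0=\min(U^{in},1/\tau)+\tau$, componentwise, and we use the implicit scheme of \cite{DLMT}:
\begin{equation}\label{eq:scheme}
\pa_\tau U^k-\Delta A(U^k)=R(U^k)\ \text{ on }\Omega,\qquad \pa_nA(U^k)=0\ \text{ on }\pa\Omega .
\end{equation}
Since $ab<1$, the map $A$ is a homeomorphism of $\R_+^2$ and a smooth diffeomorphism of $(0,\infty)^2$. The next statement is \cite[Theorem 2.2 and Section 4.1]{DLMT}; see also \cite[Section 2]{LM}. It requires no bound on the $s_{ij}$.

\begin{Propo}\label{prop:scheme}
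If $\tau\max(\rho_1,\rho_2)<1/2$, there is a solution $(U^k)_{k\ge1}$ of \eqref{eq:scheme} such that $U^k$ is continuous and positive on $\overline\Omega$, and $A(U^k)\in\mathscr{W}^2$. If $U^0$ is bounded in $L^1\cap H^{-1}$ uniformly in $\tau$, then
\begin{equation}\label{eq:dual}
\iQ(u+v)\big(A_1(U)+A_2(U)\big)\le C .
\end{equation}
\end{Propo}

Since $0\le U^0\le U^{in}+1$, estimate \eqref{eq:dual} holds as soon as $U^{in}\in H^{-1}$. For $k\ge1$, the function $U^k$ takes its values in a compact subset of $(0,\infty)^2$. Hence every smooth function of $U^k$ belongs to $\mathscr{W}$, which justifies the computations below. Integrating \eqref{eq:scheme} gives
\begin{equation}\label{eq:mass}
\|u^k\|_1\le\frac{\|u^0\|_1}{(1-\rho_1\tau)^{k}},\qquad \|v^k\|_1\le\frac{\|v^0\|_1}{(1-\rho_2\tau)^{k}},\qquad \iQ(uc_1+vc_2)\le C_T\|U^0\|_1 .
\end{equation}

\subsection{A truncated duality estimate}

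The following lemma recovers the usual duality bound outside a set on which almost nothing is absorbed.

\begin{lem}\label{lem:dual}
For each $\tau$, consider nonnegative functions $h^k,F^k,g^k\in L^\infty(\Omega)$ and $\Phi^k\in\mathscr{W}$ such that
\begin{equation}\label{eq:kolm}
\pa_\tau h^k-\Delta\Phi^k+F^k\le g^k,\qquad \Phi^k\lesssim(h^k)^2\qquad(1\le k\le nT).
\end{equation}
Assume that $h^0$ is equi-integrable on $\Omega$ and that $g$ is equi-integrable on $Q_T$, as $\tau$ varies. Then $\Phi$ is equi-integrable on $Q_T$. Moreover, there are sets $E_L\subset Q_T$, $L\ge1$, depending on $\tau$, such that
\[
\lim_{L\to\infty}\ \sup_\tau\int_{E_L}F=0,\qquad \int_{Q_T\setminus E_L}h\,\Phi\le CL .
\]
\end{lem}

\begin{proof}
Let $\cK=(1-\Delta)^{-1}$, with Neumann conditions (see Lemma \ref{lem:lin}). Set $G^k=\cK h^k\ge0$ and $E_L=\{G>L\}$. Integrating \eqref{eq:kolm} shows that $\int_\Omega G^k=\int_\Omega h^k\le C$. Applying $\cK$ to \eqref{eq:kolm} gives
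\begin{equation}\label{eq:G}
\pa_\tau G^k+\Phi^k\le\cK(\Phi^k+g^k).
\end{equation}

\paragraph{Step 1. The flux on $E_L$.}
We multiply \eqref{eq:G} by $\ind_{\{G^k>L\}}$ and use the convexity of $s\mapsto(s-L)_+$. Since $\cK$ is symmetric,
\[
\int_{E_L}\Phi\le\int_\Omega(G^0-L)_++\iQ(\Phi+g)\,\cK\ind_{\{G>L\}} .
\]
We have $(G^0-L)_+\le\cK\big[(h^0-L)_+\big]$ and $|\{G^k>L\}|\le C/L$. Lemma \ref{lem:lin} then yields
\begin{equation}\label{eq:step1}
\int_{E_L}\Phi\le\int_\Omega(h^0-L)_++CL^{-1/(d+1)}\Big(1+\iQ\Phi\Big).
\end{equation}

\paragraph{Step 2. A bounded multiplier.}
Let $\beta(s)=s/(L+s)$. This function is increasing and concave, and $s\beta'(s)\le\beta(s)$. Since $\Delta G^k=G^k-h^k$, we get
\begin{equation}\label{eq:super}
(1-\Delta)\beta(G^k)\ge\beta'(G^k)\,h^k,\qquad\text{hence}\qquad\cK\big[\beta'(G^k)\,h^k\big]\le\beta(G^k).
\end{equation}
We write
\[
\pa_\tau\big[h\,\beta(G)\big]^k=\beta(G^k)\,\pa_\tau h^k+h^{k-1}\,\pa_\tau\big[\beta(G)\big]^k .
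\]
By \eqref{eq:kolm} and the first inequality in \eqref{eq:super},
\[
\int_\Omega\beta(G^k)\,\pa_\tau h^k\le\int_\Omega(\Phi^k+g^k-F^k)\,\beta(G^k)-\int_\Omega\beta'(G^k)\,h^k\Phi^k .
\]
By concavity, \eqref{eq:G} and the second inequality in \eqref{eq:super},
\[
\int_\Omega h^{k-1}\pa_\tau\big[\beta(G)\big]^k\le\int_\Omega h^{k-1}\beta'(G^{k-1})\,\cK(\Phi^k+g^k)\le\int_\Omega(\Phi^k+g^k)\,\beta(G^{k-1}).
\]
Note that $\beta'\ge1/(4L)$ on $[0,L]$ and $\beta\ge1/2$ on $[L,\infty)$. Summing over $k$, we obtain
\begin{equation}\label{eq:step2}
\frac1{4L}\int_{Q_T\setminus E_L}h\Phi+\frac12\int_{E_L}F\le\int_\Omega h^0\beta(G^0)+\iQ(\Phi+g)\big(\beta(G)+\beta(G(\cdot-\tau))\big).
\end{equation}

\paragraph{Step 3. Conclusion.}
As $\beta\le1$, the right-hand side of \eqref{eq:step2} is at most $C(1+\iQ\Phi)$. Together with \eqref{eq:step1}, this gives for all $M>0$
\begin{equation}\label{eq:step3}
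\int_{\{h>M\}}\Phi\le\int_\Omega(h^0-L)_++C\Big(L^{-1/(d+1)}+\frac LM\Big)\Big(1+\iQ\Phi\Big).
\end{equation}
On $\{h\le M\}$ we have $\Phi\lesssim M^2$. Choosing first $L$ and then $M$ large, we deduce that $\iQ\Phi\le C$. Going back to \eqref{eq:step3}, we see that $\int_{\{h>M\}}\Phi\to0$ as $M\to\infty$, uniformly in $\tau$. Thus $\Phi$ is equi-integrable.

Finally, $0\le\beta\le1$ and $\|\beta(G^k)\|_1\le C/L$. Since $h^0$ and $\Phi+g$ are equi-integrable, the right-hand side of \eqref{eq:step2} tends to $0$ as $L\to\infty$, uniformly in $\tau$. Both remaining assertions follow.
\end{proof}

\subsection{A splitting estimate}

To go beyond $L^2$, we subtract from $u$ the response of the heat equation to the cross diffusion term. We then use the classical $L^1$ argument for absorption terms \cite{BS}.

\begin{lem}\label{lem:split}
Let $1<p<\infty$. For each $\tau$, consider $u^0\in L^\infty(\Omega)$, $u^k,w^k\in\mathscr{W}$ and $F^k\in L^\infty(\Omega)$, all nonnegative, such that
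\[
\pa_\tau u^k-d_1\Delta u^k+F^k=\Delta w^k+\rho_1u^k\qquad(1\le k\le nT).
\]
Assume that $u^0$ and $u$ are equi-integrable, and that $w$ is bounded in $L^p(Q_T)$. Then there are sets $E'_L\subset Q_T$, $L\ge1$, such that
\[
\lim_{L\to\infty}\ \sup_\tau\int_{E'_L}F=0,\qquad \|u\|_{L^p(Q_T\setminus E'_L)}\le CL .
\]
\end{lem}

\begin{proof}
Let $\varphi^k\in\mathscr{W}$ solve $\pa_\tau\varphi^k-d_1\Delta\varphi^k=w^k$, with $\varphi^0=0$, and set $z^k=\Delta\varphi^k$. By Lemma \ref{lem:lin}, $z$ is bounded in $L^p(Q_T)$. For $k\ge1$ we have $z^k=(\pa_\tau\varphi^k-w^k)/d_1\in\mathscr{W}$, and $\pa_\tau z^k-d_1\Delta z^k=\Delta w^k$. Therefore $y=u-z$ satisfies
\[
\pa_\tau y^k-d_1\Delta y^k+F^k=\rho_1u^k,\qquad y^0=u^0 .
\]
We multiply by $\chi(y^k)$, where $\chi(s)=\min\big(1,(s/L-1)_+\big)$. The function $\chi$ is nondecreasing, and its primitive vanishing at $0$ is convex and lies between $0$ and $(s-L)_+$. With $E'_L=\{y\ge2L\}$, we get
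\[
\int_{E'_L}F\le\int_\Omega(u^0-L)_++\rho_1\int_{\{y>L\}}u .
\]
Since $|\{y>L\}|\le C/L$, the right-hand side tends to $0$ uniformly in $\tau$. Outside $E'_L$ we have $0\le u\le2L+|z|$.
\end{proof}

\section{Entropies and invariant regions}\label{sec:structure}

In this section $U$ is positive and belongs to $\mathscr{W}^2$. We have
\begin{equation}\label{eq:gradA}
\nabla A_1=u\big[(d_1+Y)\,\xi+bY\zeta\big],\qquad \nabla A_2=v\big[aX\xi+(d_2+X)\,\zeta\big].
\end{equation}
For a smooth function $S$ on $(0,\infty)^2$, we set $S'=(S_u,S_v)$ and
\[
\cD_S=\nabla[S_u(U)]\cdot\nabla A_1+\nabla[S_v(U)]\cdot\nabla A_2 .
\]
Then $S'(U)\cdot\Delta A(U)=\operatorname{div}(S_u\nabla A_1+S_v\nabla A_2)-\cD_S$.

\subsection{The entropy flux is a gradient}

We define
\[
H=\frac{2+2u-X}{1-a}+\frac{Y}{b-1},\qquad
\Phi=\frac{d_1(2+2u-X)+2uY}{1-a}+\frac{d_2Y}{b-1}+\frac{(1-ab)\,XY}{(1-a)(b-1)} .
\]
Up to an affine function, $H$ is the entropy of \cite{DLMT}. Its Hessian is $\operatorname{diag}(au^{a-2},bv^{b-2})$. Since $X\le1+u$ and $v\le1+Y$,
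\begin{equation}\label{eq:size}
H\approx1+u+Y,\qquad \Phi\approx(1+u)(1+Y),\qquad A_1+A_2\lesssim\Phi\lesssim H^2 .
\end{equation}

\begin{Propo}\label{prop:H}
We have $H'(U)\cdot\Delta A(U)=\Delta\Phi(U)-\cD_H$, with
\begin{equation}\label{eq:DH}
\cD_H\gtrsim X(1+Y)\,|\xi|^2+(1+X)\,Y|\zeta|^2 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:HR}
H'(U)\cdot R(U)\le C\,(H+v^{s_{12}})-uc_1-Yc_2 .
\end{equation}
\end{Propo}

\begin{proof}
We have $au^{a-1}\nabla A_1=(d_1+Y)\nabla X+aX\nabla Y$ and $bv^{b-1}\nabla A_2=(d_2+X)\nabla Y+bY\nabla X$. In $H_u\nabla A_1+H_v\nabla A_2$, the terms coming from $X$ and $Y$ thus contain $Y\nabla X$ and $X\nabla Y$ with the respective coefficients
\[
\frac b{b-1}-\frac1{1-a}\qquad\text{and}\qquad\frac1{b-1}-\frac a{1-a}.
\]
Both are equal to $\frac{1-ab}{(1-a)(b-1)}$. It follows that $H_u\nabla A_1+H_v\nabla A_2=\nabla\Phi$. Next, by \eqref{eq:gradA},
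\[
\cD_H=ad_1X|\xi|^2+bd_2Y|\zeta|^2+XY\big(a|\xi|^2+2ab\,\xi\cdot\zeta+b|\zeta|^2\big).
\]
The last quadratic form is positive definite because $ab<1$, and this gives \eqref{eq:DH}.

Finally, $uH_u=(2u-aX)/(1-a)$ satisfies $u-\frac a{1-a}\ind_{\{u\le1\}}\le uH_u\lesssim H$, and $Y\le vH_v\lesssim H$. Since $c_1\le1+v^{s_{12}}$ when $u\le1$, we obtain \eqref{eq:HR}.
\end{proof}

\subsection{A corrected entropy}

The bound on $Yc_2$ prevents concentration of $vc_2$ where $v$ is large, but not where only $u$ is large. To cover that region we introduce
\[
\psi=v-\log(1+v),\qquad J=v\log\Big(1+\frac X{1+v}\Big),\qquad
\cG=X(1+Y)\,|\xi|^2+(1+X)(Y+m^2)\,|\zeta|^2 .
\]

\begin{Propo}\label{prop:J}
There are $\eta_1,\eta_2,c>0$ such that $\cH=H+\eta_1\psi+\eta_2J$ is convex on $(0,\infty)^2$, $\cH\approx H$, $\cD_{\cH}\ge c\,\cG$, and
\begin{equation}\label{eq:JR}
\cH'(U)\cdot R(U)\le C\,(H+v^{s_{12}}+vc_2)-c\,\big(Y+v\log(2+u+v)\big)\,c_2 .
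\end{equation}
\end{Propo}

\begin{proof}
We have $0\le\psi\le v$ and $0\le J\le X$, so that $\cH\approx H$. Since $v^2\psi_{vv}=m^2\le1$,
\[
\cD_\psi=m^2\big[(d_2+X)|\zeta|^2+aX\xi\cdot\zeta\big]\ge m^2\big(d_2+X/2\big)|\zeta|^2-X|\xi|^2 .
\]
In view of \eqref{eq:DH}, we can fix $\eta_1$ so that $\cD_{H+\eta_1\psi}\gtrsim\cG$.

Set $\theta=X/(1+v+X)$. Direct computations give
\begin{gather*}
uJ_u=av\theta,\qquad J_v=\log\Big(1+\frac X{1+v}\Big)-m\theta,\\
u^2J_{uu}=-av\theta\,\big(1-a(1-\theta)\big),\qquad uvJ_{uv}=av\theta\,\big(1-m(1-\theta)\big),\qquad v^2J_{vv}=-mv\theta\,(2-2m+m\theta).
\end{gather*}
Hence $|u^2J_{uu}|\le v\theta$, $|uvJ_{uv}|\le v\theta$ and $|v^2J_{vv}|\le2mv\theta$. We will use the elementary bounds
\begin{equation}\label{eq:elem}
v\theta\le mX,\qquad\theta\le\min(1,X),\qquad v\lesssim m(1+Y),\qquad m^2(1+Y)\le Y+m^2 .
\end{equation}
By \eqref{eq:gradA},
\[
|\cD_J|\lesssim v\theta\,(|\xi|+|\zeta|)\big((1+Y)|\xi|+Y|\zeta|\big)+v\theta\,(|\xi|+m|\zeta|)\big(X|\xi|+(1+X)|\zeta|\big).
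\]
In the first product we use $v\theta\le mX$. In the second one we use $v\theta(1+X)\lesssim m(1+Y)X$. This yields
\[
|\cD_J|\lesssim X(1+Y)\big(|\xi|^2+m|\xi||\zeta|+m^2|\zeta|^2\big)+XY\big(|\xi||\zeta|+|\zeta|^2\big)\lesssim\cG .
\]
Therefore $\cD_{\cH}\gtrsim\cG$ if $\eta_2$ is small.

We turn to convexity, and evaluate the Hessians on a vector $(u\alpha_1,v\alpha_2)$. That of $H+\eta_1\psi$ is $aX\alpha_1^2+(bY+\eta_1m^2)\alpha_2^2$. That of $J$ is at most $2v\theta(\alpha_1^2+|\alpha_1\alpha_2|+m\alpha_2^2)$ in absolute value. By \eqref{eq:elem},
\[
v\theta\le X,\qquad mv\theta\lesssim Y+m^2,\qquad (v\theta)^2\le mXv\lesssim X(Y+m^2).
\]
The second Hessian is thus dominated by the first one, and $\cH$ is convex if $\eta_2$ is small.

Finally, $\psi_v$, $J_u$ and $J_v$ are nonnegative, because $\log(1+t)\ge t/(1+t)$. Moreover $v\psi_v+uJ_u+vJ_v\le v+2X\lesssim H$. Thus \eqref{eq:HR} gives
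\[
\cH'\cdot R\le C(H+v^{s_{12}})-Yc_2-\eta_2\,vJ_v\,c_2 .
\]
Since $J_v\ge\log(1+X)-\log(1+v)-1$, we have $\log(2+u+v)\lesssim1+J_v+v^{b-1}$, and \eqref{eq:JR} follows.
\end{proof}

\subsection{Convex invariant regions}

\begin{Propo}\label{prop:curves}
Assume \eqref{eq:P}. There are $K_0\ge1$ and functions $V_K$, $K\ge K_0$, continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with the following properties.
\begin{enumerate}
\item $V_K$ is concave, it increases with $K$, and $K\le V_K(u)^b\le K+\kappa u^a$.
\item Every point $(u,v)$ with $v\ge V_{K_0}(u)$ lies on the graph of exactly one $V_K$, and $K$ depends continuously on the point.
\item Let $U_*=(u_*,V_K(u_*))$ with $u_*>0$, and let $\ell=(-V_K'(u_*),1)$. Then $\ell\cdot R(U_*)<0$. Moreover $\ell\cdot A(U)\le\ell\cdot A(U_*)$ for all $U$ close to $U_*$ such that $v\le V_K(u)$.
\end{enumerate}
\end{Propo}

\begin{proof}
The graphs will be integral curves of an eigenvector field of $\mathrm{D}A$.

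\paragraph{Step 1. Construction.}
Let $e=d_2-d_1$ and
\[
q(\omega)=aX\omega^2+(Y-X-e)\,\omega-bY .
\]
For $X\ge0$ and $Y>|e|$, this polynomial has a unique positive root $\omega(X,Y)$, which is simple and hence smooth. Note that $\kappa-b=1-a\kappa=\frac{1-ab}{1+a}>0$. With $e_*=e\kappa/(\kappa-b)$, we have
\[
q(1)=-(1-a)X-(b-1)Y-e,\qquad q(\kappa)=(\kappa-b)(Y-\kappa X-e_*).
\]
We take $K_0>1+|e_*|$ so large that $q(1)<0$ for $Y\ge K_0$. In this region $\omega>1$. Moreover $\omega=\kappa$ on the line $Y=\kappa X+e_*$, and $\omega<\kappa$ above this line.

For $K\ge K_0$, let $Y_K$ solve $Y_K'=\omega(X,Y_K)$ with $Y_K(0)=K$. The line is itself an integral curve, so that $Y_K$ stays above it. Hence $Y_K$ is global and $1<Y_K'<\kappa$. We set $V_K(u)=Y_K(u^a)^{1/b}$. Except for concavity, properties 1 and 2 follow from uniqueness and continuous dependence for this differential equation.

\paragraph{Step 2. Concavity.}
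Along the graph of $V=V_K$,
\[
V'=\frac ab\,\omega\,u^{a-1}v^{1-b},\qquad \vartheta:=\frac{uV'}v=\frac{aX\omega}{bY}.
\]
Differentiating $q(\omega)=0$ along the curve gives
\[
\Big(aX\omega+\frac{bY}\omega\Big)\frac{\mathrm{d}\omega}{\mathrm{d}X}=\omega\,\big(1+b-(1+a)\omega\big).
\]
Since $\omega>1$, it follows that
\[
\frac{uV''}{V'}=\frac{\vartheta\,\big(1+b-(1+a)\omega\big)}{1+\vartheta\omega}-(1-a)-(b-1)\vartheta
\le\frac{(b-a)\,\vartheta}{1+\vartheta}-(1-a)-(b-1)\vartheta .
\]
Writing $b-a=(b-1)+(1-a)$, we see that the right-hand side is negative.

\paragraph{Step 3. The diffusion.}
The relation $q(\omega)=0$ says that $\lambda:=d_1+Y+aX\omega$ is equal to $d_2+X+bY/\omega$. In other words, $\frac{\mathrm{d}}{\mathrm{d}u}A(u,V(u))=\lambda\,(1,V'(u))$. Therefore
\[
\frac{\mathrm{d}}{\mathrm{d}u}\big[\ell\cdot A(u,V(u))\big]=\lambda\,\big(V'(u)-V'(u_*)\big).
\]
By concavity, the restriction of $\ell\cdot A$ to the graph is maximal at $U_*$. Moreover, at $U_*$,
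\[
\pa_v(\ell\cdot A)=d_2+X-aX\omega\ge d_2+(1-a\kappa)X>0 .
\]
Near $U_*$, the function $\ell\cdot A$ thus decreases when one moves down from the graph. This proves the second claim of property 3.

\paragraph{Step 4. The reaction.}
On the graph, $\kappa X\le Y+|e_*|\le2Y$ and $v\ge1$. Hence $\vartheta\lesssim X/Y\lesssim1$. By \eqref{eq:P} and Young's inequality,
\[
\vartheta c_1\le C\big(u^{s_{11}}+u^av^{(s_{12}-b)_+}\big)\le\tfrac12c_2+C',
\]
with constants which do not depend on $K$ or $K_0$. Consequently
\[
\ell\cdot R(U_*)=v\big[\rho_2-c_2-\vartheta(\rho_1-c_1)\big]\le v\big[\rho_2+C'-\tfrac12K_0^{s_{22}/b}\big],
\]
which is negative if $K_0$ is large enough.
\end{proof}

\section{Global weak solutions}\label{sec:proof}

We now prove Theorem \ref{th:main}. Let $U$ be the step function given by Proposition \ref{prop:scheme}, and fix an integer $T$. We set
\[
s_*=\max\Big\{2b,\ b+\Big(1-\frac1\sigma\Big)s_{22}\Big\}.
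\]
Condition \eqref{eq:s12} implies that $s_{12}<b+s_{22}$ and $s_{12}<s_*$.

\subsection{Uniform estimates}

\subsubsection{Entropy estimate}

By convexity, $\pa_\tau[\cH(U)]^k\le\cH'(U^k)\cdot\pa_\tau U^k$. We insert \eqref{eq:scheme}, integrate over $\Omega$ and apply Proposition \ref{prop:J}. Since $s_{12}<b+s_{22}$, we have $v^{s_{12}}\le\ep\,Yc_2+C_\ep$, so that this term is absorbed. The term $vc_2$ is controlled by \eqref{eq:mass}. For small $\tau$, the discrete Gronwall lemma gives
\begin{equation}\label{eq:entdis}
\max_{k\le nT}\int_\Omega H(U^k)+\iQ\Big[\cG+\big(Y+v\log(2+u+v)\big)c_2\Big]\le C_T\big(1+\|u^{in}\|_1+\|v^{in}\|_b^b\big).
\end{equation}
By \eqref{eq:mass} and \eqref{eq:entdis}, the functions $u^{1+s_{11}}$ and $v^{b+s_{22}}$ are bounded in $L^1(Q_T)$. Therefore
\begin{equation}\label{eq:equi0}
u,\ v,\ H(U)\ \text{and}\ v^{s_{12}}\ \text{are equi-integrable on }Q_T .
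\end{equation}

\subsubsection{Duality estimate}

The convexity of $H$ and Proposition \ref{prop:H} give the pointwise inequality
\[
\pa_\tau[H(U)]^k-\Delta\Phi(U^k)+u^kc_1(U^k)\le C\big(H(U^k)+(v^k)^{s_{12}}\big).
\]
The family $H(U^0)$ is equi-integrable because $U^0\le U^{in}+1$. Thanks to \eqref{eq:size} and \eqref{eq:equi0}, Lemma \ref{lem:dual} applies with $h=H(U)$ and $F=uc_1$. Hence $\Phi(U)$ is equi-integrable, and so is $A(U)$. Since $H\Phi\gtrsim u^2+u^2Y+uY^2$, we also get
\begin{equation}\label{eq:good}
\lim_{L\to\infty}\ \sup_\tau\int_{E_L}uc_1=0,\qquad\int_{Q_T\setminus E_L}\big(u^2+u^2v^b+uv^{2b}\big)\le CL .
\end{equation}

\subsubsection{Pointwise estimate}

\begin{Propo}\label{prop:max}
Assume \eqref{eq:P} and $v^{in}\in L^\infty(\Omega)$. Let $K=\max\big(K_0,(1+\|v^{in}\|_\infty)^b\big)$. Then $v^k\le V_K(u^k)$ for all $k\ge0$. In particular, $(v^k)^b\le K+\kappa\,(u^k)^a$.
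\end{Propo}

\begin{proof}
The claim holds for $k=0$. Suppose that it holds for $k-1$ and fails for $k$. By property 2 of Proposition \ref{prop:curves} and the continuity of $U^k$, there are $K'>K$ and $x_*\in\overline\Omega$ such that $v^k\le V_{K'}(u^k)$ on $\overline\Omega$, with equality at $x_*$. Let $U_*=U^k(x_*)$, and let $\ell$ be the corresponding vector. By property 3, the function $f=\ell\cdot A(U^k)\in\mathscr{W}$ has a local maximum at $x_*$.

On the other hand, $V_K\le V_{K'}$ and $V_{K'}$ is concave, so that $\ell\cdot U^{k-1}\le\ell\cdot U_*$ a.e. The scheme then gives
\[
-\Delta f\le\frac{\ell\cdot(U_*-U^k)}\tau+\ell\cdot R(U^k)\qquad\text{a.e. on }\Omega .
\]
The right-hand side is continuous and negative at $x_*$. This contradicts the last statement of Lemma \ref{lem:lin}.
\end{proof}

\subsection{Equi-integrability of the reaction terms}

\paragraph{The term $vc_2$.}
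It is bounded on $\{u+v\le M\}$. By \eqref{eq:entdis}, its integral over the complement is at most $C/\log(2+M)$. It is therefore equi-integrable.

\paragraph{The term $uv^{s_{12}}$.}
We claim that $uv^{s_*}$ is bounded in $L^1(Q_T\setminus E_L)$ for each $L$. If $s_*=2b$, this is contained in \eqref{eq:good}. Otherwise,
\[
uv^{s_*}=(u^\sigma v^b)^{1/\sigma}\,(v^{b+s_{22}})^{1-1/\sigma}\le u^\sigma v^b+v^{b+s_{22}} .
\]
The last term is controlled by \eqref{eq:entdis}. The term $u^\sigma v^b$ is controlled by \eqref{eq:good} if $\sigma=2$, and by \eqref{eq:entdis} if $\sigma=s_{21}$. The claim follows. Now $s_{12}<s_*$, so that for all $\ep>0$,
\[
uv^{s_{12}}\le uc_1\ind_{E_L}+\ep\,uv^{s_*}\ind_{Q_T\setminus E_L}+C_\ep\,u .
\]
Choosing $L$ large and then $\ep$ small, we make the first two terms arbitrarily small in $L^1(Q_T)$, uniformly in $\tau$. The third one is equi-integrable. Hence $uv^{s_{12}}$ is equi-integrable.

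\paragraph{The term $u^{1+s_{11}}$.}
In case (i) we have
\[
u^{1+s_{11}}\le uc_1\ind_{E_L}+\ep\,u^2\ind_{Q_T\setminus E_L}+C_\ep ,
\]
and we conclude in the same way from \eqref{eq:good}.

In the two other cases, we show that $uY$ is bounded in $L^p(Q_T)$ for some $p>1+s_{11}$. Recall from \eqref{eq:entdis} that $u^{s_{21}}Y$ and $Y^{1+s_{22}/b}$ are bounded in $L^1(Q_T)$.

In case (ii) we have $s_{21}>1$, and we write $uY=(u^{s_{21}}Y)^{1/s_{21}}\,Y^{1-1/s_{21}}$. H\"older's inequality gives the bound with
\[
\frac1p=\frac1{s_{21}}+\Big(1-\frac1{s_{21}}\Big)\frac b{b+s_{22}},\qquad\text{that is}\qquad p=1+\frac{(s_{21}-1)\,s_{22}}{b\,s_{21}+s_{22}} .
\]
In case (iii) we take $p=1+\frac{s_{21}-1}{1+a}$, so that $p+a(p-1)=s_{21}$. By Proposition \ref{prop:max},
\[
(uY)^p\lesssim u^p\,(1+u^a)^{p-1}\,Y\lesssim(1+u^{s_{21}})\,Y .
\]

In both cases Lemma \ref{lem:split} applies with $w=uY$ and $F=uc_1$. The inequality
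\[
u^{1+s_{11}}\le uc_1\ind_{E'_L}+\ep\,u^p\ind_{Q_T\setminus E'_L}+C_\ep
\]
then shows that $u^{1+s_{11}}$ is equi-integrable.

\medskip
Altogether, $U$, $A(U)$ and $R(U)$ are equi-integrable on $Q_T$.

\subsection{Passage to the limit}

From now on we write $U_\tau$ for the approximate solution.

\paragraph{Compactness.}
Since $u/(1+u)\le u^{a/2}$, we have $|\nabla\log(1+u)|^2+|\nabla\log(1+v)|^2\le\cG$. Let $f$ denote $u_\tau$ or $v_\tau$, and let $\Omega'\Subset\Omega$. For small $y\in\R^d$ and all $M>0$, estimate \eqref{eq:entdis} gives
\[
\int_0^T\!\!\int_{\Omega'}|f(t,x+y)-f(t,x)|\le C\,(1+M)\,|y|+2\int_{\{f>M\}}f .
\]
Let $\varrho_\ep$ be a mollifier in space. By equi-integrability, $f*\varrho_\ep-f\to0$ in $L^1((0,T)\times\Omega')$ as $\ep\to0$, uniformly in $\tau$. For fixed $\ep$, the function $f*\varrho_\ep$ is bounded in $BV((0,T)\times\Omega')$, by \eqref{eq:scheme} and the $L^1$ bounds on $U_\tau$, $A(U_\tau)$ and $R(U_\tau)$. Hence $f$ is relatively compact in $L^1((0,T)\times\Omega')$.

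A diagonal argument in $T$ and $\Omega'$ gives a subsequence such that $U_\tau\to U$ a.e.\ on $\R_+\times\Omega$. By Vitali's theorem, $U_\tau$, $A(U_\tau)$ and $R(U_\tau)$ converge to $U$, $A(U)$ and $R(U)$ in $L^1(Q_T)$, for every $T$.

\paragraph{The equation.}
For $\Psi$ as in Definition \ref{def:sol}, the scheme gives
\[
\frac1\tau\int_0^\tau\!\!\int_\Omega U^0\cdot\Psi+\int_0^\infty\!\!\int_\Omega\Big(U_\tau\cdot\frac{\Psi(\cdot+\tau)-\Psi}\tau+A(U_\tau)\cdot\Delta\Psi+R(U_\tau)\cdot\Psi\Big)=0 .
\]
Since $U^0\to U^{in}$ in $L^1(\Omega)$, we can let $\tau\to0$. Thus $U$ is a global (very) weak solution.

\paragraph{The estimates.}
The mass bounds follow from \eqref{eq:mass}. The four squared gradients in \eqref{eq:ent} are $\lesssim\cG$, and the corresponding functions converge in $L^1(Q_T)$. Hence \eqref{eq:ent} follows from \eqref{eq:entdis}, by Fatou's lemma and weak lower semicontinuity. Statement (b) follows from Proposition \ref{prop:max}, and the first part of (a) from \eqref{eq:dual}.

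It remains to consider the fluxes. By \eqref{eq:gradA} and \eqref{eq:elem}, the approximate solutions satisfy
\[
|\nabla A_2|\lesssim\Phi^{1/2}\,\cG^{1/2},\qquad|\nabla A_1|\lesssim\big(u^{2-a}(1+Y)\big)^{1/2}\,\cG^{1/2}.
\]
We know that $\Phi$ is equi-integrable. When \eqref{eq:dual} holds, the same is true of $u^{2-a}(1+Y)$, which is at most $\ep\,u^2(1+Y)+C_\ep(1+Y)$. As $\cG$ is bounded in $L^1(Q_T)$, the family $\nabla A_2(U_\tau)$ is equi-integrable, and so is $\nabla A_1(U_\tau)$ when $U^{in}\in H^{-1}$. By the Dunford--Pettis theorem, their limits belong to $L^1(Q_T)$. This ends the proof of Theorem \ref{th:main}.\hfill$\square$

\begin{remark}\label{rem:two}\upshape
The inequality $s_{12}<b+s_{22}$ was only used to control $v^{s_{12}}$ in \eqref{eq:entdis} and \eqref{eq:equi0}. If $U^{in}\in H^{-1}$ and $s_{12}<2$, then \eqref{eq:dual} bounds $v^{s_{12}}$ in $L^{2/s_{12}}(Q_T)$, and $s_{12}<2b\le s_*$. The proof then goes through without \eqref{eq:s12}. The only change is that the right-hand side of \eqref{eq:ent} also depends on $\|U^{in}\|_{H^{-1}}$.
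\end{remark}

\section{Appendix: linear estimates}

The first and third statements below are standard consequences of elliptic $L^p$ theory, of the strong maximum principle and of Hopf's lemma. The second one is the maximal regularity of the implicit Euler scheme \cite{APW,KLL}, which was used for cross diffusion systems in \cite{L}.

\begin{lem}\label{lem:lin}
Let $1<p<\infty$.
\begin{enumerate}
\item The operator $\cK=(1-\Delta)^{-1}$, with Neumann conditions, is bounded from $L^p(\Omega)$ to $W^{2,p}_\nu(\Omega)$. It is symmetric and order preserving, and $\cK1=1$. In particular $\int_\Omega\cK f=\int_\Omega f$, and $\|\cK\ind_E\|_\infty\le C|E|^{1/(d+1)}$ for all measurable $E\subset\Omega$.
\item If $\varphi^0=0$ and $\varphi^k\in W^{2,p}_\nu(\Omega)$ solves $\pa_\tau\varphi^k-d_1\Delta\varphi^k=w^k$ for $k\ge1$, then $\|\Delta\varphi\|_{L^p(Q_T)}\le C\|w\|_{L^p(Q_T)}$, with $C$ independent of $\tau$.
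\item If $f\in\mathscr{W}$ satisfies $\Delta f\ge c>0$ a.e.\ near a point $x_*\in\overline\Omega$, then $f$ has no local maximum at $x_*$ relative to $\overline\Omega$.
\end{enumerate}
\end{lem}

\end{document}
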